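\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Optimal regularity for the linearized Monge-Amp\`ere equation]
{Optimal interior regularity for the linearized Monge-Amp\`ere equation
in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that interior gradient estimates for the linearized Monge-Amp\`ere
equation fail in every dimension $n\ge3$ when the Monge-Amp\`ere density is only
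bounded between positive constants. So does the Liouville theorem for Lipschitz
solutions. Both fail even for uniformly convex $C^{1,1}$ potentials. We also find
the regularity that holds regardless of the size of the density bounds. Solutions
belong to $W^{1,2}$ in all dimensions and to $C^{1/4}$ in dimension three. The
exponents $2$ and $1/4$ are optimal, and for $n\ge4$ the H\"older exponent of
Caffarelli and Guti\'errez can be arbitrarily small.
\end{abstract}
\maketitle

\section{Introduction}

We study the interior regularity of solutions to the linearized Monge-Amp\`ere
equation
\begin{equation}\label{LMA}
L_\phi u:=\Phi^{ij}u_{ij}=0,\qquad \Phi=(\det D^2\phi)(D^2\phi)^{-1},
\end{equation}
when the convex potential $\phi$ is only known to satisfy
\begin{equation}\label{pinch}
0<\lambda\le\det D^2\phi\le\Lambda .
\end{equation}
Repeated indices are summed. Condition \eqref{pinch} is the information available
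in the applications to affine maximal surfaces \cite{TW}, Abreu's equation
\cite{D} and semigeostrophic flows \cite{Lo}.

Under \eqref{pinch}, Caffarelli and Guti\'errez \cite{CG} proved a Harnack
inequality on the sections of $\phi$. It yields H\"older continuity with an
exponent depending on $n$ and $\Lambda/\lambda$. Guti\'errez and Tournier
\cite{GT} obtained $W^{2,\delta}$ estimates for a small $\delta>0$. When
$\det D^2\phi$ is continuous or close to a constant, much more is true: see
\cite{GN1,GN2,LN} for $C^{1,\alpha}$, $W^{2,p}$ and $W^{1,p}$ estimates, and
\cite{Cu} for gradient potential estimates.

There are two situations in which the gradient is controlled without any
continuity of the density. One is at the boundary, where Le and Savin \cite{LS}
proved pointwise $C^{1,\alpha}$ estimates in all dimensions, and Le \cite{L}
proved a Carleson estimate and a comparison theorem for positive solutions. The
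other is the plane. There Savin \cite{S} showed that entire Lipschitz solutions
are affine, and Wang and Zhou \cite{WZ} recently established interior
$C^{1,\alpha}$ estimates.

To our knowledge, it has remained open whether these planar theorems extend to
$n\ge3$. For general uniformly elliptic equations, H\"older continuity cannot be
improved, by the examples of Meyers \cite{Me} in divergence form and of Safonov
\cite{Sa} in nondivergence form. Those examples do not decide the question. The
matrix $\Phi$ is generated by one scalar function and is divergence free, so
\eqref{LMA} has both forms at once. On the positive side, the energy inequality
and the $W^{2,1+\e}$ estimate for $\phi$ \cite{DFS} give $Du\in L^q$ only for some
$q>1$ depending on $\Lambda/\lambda$; see \cite{CGLWZ} for related recent bounds
on the gradient of the Green's function.

In this paper we answer the question in the negative for all $n\ge3$. We also show
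that the cofactor structure forces some regularity which does not deteriorate as
$\Lambda/\lambda\to\infty$, and we find the optimal exponents.

The results are stated in Section \ref{main}. Section \ref{geo} collects known
facts about sections, and Section \ref{en} introduces a second order energy. The
examples are constructed in Section \ref{con}. The estimates are proved in
Section \ref{est}.

\section{Statement of the main results}\label{main}

Let $(\phi^{ij})=(D^2\phi)^{-1}$ and $d\mu_\phi=\det D^2\phi\,dx$. We write
\[
\Delta_\phi u=\phi^{ij}u_{ij},\qquad |Du|_\phi^2=\phi^{ij}u_iu_j,\qquad
|D^2u|_\phi^2=\phi^{ik}\phi^{jl}u_{ij}u_{kl},\qquad
I_\phi(u;E)=\int_E|D^2u|_\phi^2\,d\mu_\phi .
\]
Thus \eqref{LMA} is the equation $\Delta_\phi u=0$. The section with center $x$
and height $t$ is
\[
S_\phi(x,t)=\{a:\delta_\phi(x,a)<t\},\qquad
\delta_\phi(x,a)=\phi(a)-\phi(x)-D\phi(x)\cdot(a-x).
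\]
Balls $B_r$ are centered at the origin. A \emph{smooth pair} $(\phi,u)$ consists
of smooth functions with $D^2\phi>0$ and $L_\phi u=0$.

Our first theorem rules out interior gradient estimates, even when $L_\phi$ is
uniformly elliptic.

\begin{theorem}[Failure of gradient estimates]\label{T1}
Let $n=3$ and $\frac12<\gamma<1$, or let $n\ge4$ and $0<\gamma<1$. There are $K>1$
and smooth pairs $(\phi_k,u_k)$ on $\R^n$ with
\begin{equation}\label{unif}
K^{-1}I\le D^2\phi_k\le KI
\end{equation}
which converge locally uniformly to a pair $(\phi,u)$ such that
$u\notin C^\gamma(B_r)$ for every $r>0$.
\end{theorem}

The limit $u$ belongs to $W^{2,2}_{\rm loc}$ and solves \eqref{LMA} almost
everywhere. For $n=3,4$, both $\phi$ and $u$ are smooth away from the origin.
Under \eqref{pinch} alone, solutions can be worse.

\begin{theorem}[Examples with bounded density]\label{T2}
Let $n\ge3$, $\frac14<\gamma<1$ and $q>2$. There are $\lambda,\Lambda$ and smooth
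pairs $(\phi_k,u_k)$ on $\R^n$ satisfying \eqref{pinch} which converge locally
uniformly to a pair $(\phi,u)$ such that $u\notin C^\gamma(B_r)$ and
$u\notin W^{1,q}(B_r)$ for every $r>0$.
\end{theorem}

The same construction shows that Savin's theorem is special to the plane.

\begin{cor}[Failure of the Liouville theorem]\label{Liou}
For each $n\ge3$ there are $K>1$ and a smooth pair $(\phi,u)$ on $\R^n$ such that
$K^{-1}I\le D^2\phi\le KI$, $Du$ is bounded, and $u$ is not affine.
\end{cor}

These three results are proved in Section \ref{con}. To state the matching
estimates, we assume that for some $K\ge2$ and $0<\alpha\le1$,
\begin{equation}\label{mod}
K^{-1}|x-a|^K\le\delta_\phi(x,a)\le K|x-a|^{1+\alpha}
\qquad\text{for all }x,a\in\overline{B_1}.
\end{equation}
This is only a normalization. By Caffarelli's theory it follows from
\eqref{pinch} inside any normalized section; see Lemma \ref{sec}. Under
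\eqref{unif} it holds with $\alpha=1$.

\begin{theorem}[Optimal interior estimates]\label{T3}
Let $n\ge2$, and let $(\phi,u)$ be a smooth pair on $\overline{B_1}$ satisfying
\eqref{pinch} and \eqref{mod}. Then
\begin{equation}\label{W12}
\int_{B_{1/2}}|Du|^2\,dx+I_\phi(u;B_{1/2})\le C\|u\|^2_{L^\infty(B_1)}.
\end{equation}
If $n=3$, then also
\begin{equation}\label{Hol}
\|u\|_{C^{(1+\alpha)/4}(B_{1/4})}\le C\|u\|_{L^\infty(B_1)}.
\end{equation}
Here $C$ depends only on $n,\lambda,\Lambda,K,\alpha$.
\end{theorem}

Theorem \ref{T3} is proved in Section \ref{est}.

\begin{remark}
Together, the theorems identify the best exponents that are valid for all values
of the structural constants. Under \eqref{pinch}, the Sobolev exponent is $2$ for
every $n\ge3$. In dimension three, the H\"older exponent is $1/4$ under
\eqref{pinch} and $1/2$ under \eqref{unif}. For $n\ge4$ there is no such H\"older
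exponent in either class. The ratio $\Lambda/\lambda$ in our examples is large, as
it must be by \cite{GN1}. We do not determine the best exponents for a fixed ratio.
\end{remark}

One step of our construction uses an idea from Le \cite{L}:
compare positive solutions that vanish on a common boundary.
We use it to get lower bounds, along a chain of sections which we design. This
step is a comparison in the wedge $\{x_1>0,x_2>0\}$. It shows that a positive
solution vanishing on the sides of the wedge keeps its size on a section that is
arbitrarily thin in the remaining directions. The comparison theorem of \cite{L}
does not apply uniformly to such potentials, so we use a barrier.

Several other ideas are borrowed. Eccentric sections with bounded density go back
to Wang \cite{W}. Passing a solution from one mode to another is familiar from the
examples of Pli\'s \cite{P}. Identity \eqref{MT} below is a version of the
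Miranda-Talenti identity \cite{Ta}, and is related to the Bochner formulas of
Brunn-Minkowski theory \cite{SvH,Mi}. Inequality \eqref{BL} is a dimensional
Brascamp-Lieb inequality of the type found in \cite{BL,Co,Ng}; we include its proof.

\section{Geometry of sections}\label{geo}

In this section $\phi$ is smooth and satisfies \eqref{pinch}, and the constants
depend only on $n,\lambda,\Lambda$. The first lemma summarizes the volume, strict
convexity and $C^{1,\alpha}$ estimates of Caffarelli \cite{C}; see
\cite[Chapters 3 and 5]{G}.

\begin{lemma}\label{sec}
Let $S=S_\phi(x_0,t)$ be compactly contained in the domain of $\phi$. Then
$ct^{n/2}\le|S|\le Ct^{n/2}$. There is a linear map $A$ with
$x_0+A(B_2)\subset S\subset x_0+A(B_C)$, and $t^{-1}\phi(x_0+Az)$ satisfies
\eqref{pinch} and \eqref{mod} with constants depending only on $n,\lambda,\Lambda$.
\end{lemma}

The Harnack inequality will be used in the following form.

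\begin{theorem}[\cite{CG}]\label{CG}
There is $\beta>0$ such that, if $S_\phi(x,t)$ is compactly contained in the
domain of $\phi$ and $L_\phi u=0$ in $S_\phi(x,t)$, then
\[
\osc_{S_\phi(x,s)}u\le C(s/t)^\beta\osc_{S_\phi(x,t)}u\qquad\text{for }0<s\le t.
\]
\end{theorem}

We also need a standard iteration lemma.

\begin{lemma}[{\cite[Lemma 4.3]{HL}}]\label{iter}
Let $F\ge0$ be bounded on $[r_1,r_2]$, and let $M,m\ge0$. Suppose that
$F(s_1)\le\frac12F(s_2)+M(s_2-s_1)^{-m}$ whenever $r_1\le s_1<s_2\le r_2$. Then
$F(s)\le C(m)M(r_2-s)^{-m}$ for $r_1\le s<r_2$.
\end{lemma}

\section{Properties of the second order energy}\label{en}

The energy $I_\phi$ behaves simply under affine rescaling. For $h>0$ and an
invertible matrix $A$, put
\[
\kappa(A,h)=\big(h^{n-2}/|\det A|\big)^{1/2},\qquad
\tilde\phi(z)=h^{-1}\phi(x_0+Az),\qquad \tilde u(z)=\kappa(A,h)\,u(x_0+Az).
\]
Then $(\tilde\phi,\tilde u)$ is a smooth pair if $(\phi,u)$ is one, and
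\begin{equation}\label{scale}
I_{\tilde\phi}(\tilde u;E)=I_\phi(u;x_0+AE).
\end{equation}

We often use the coordinates $y=D\phi(x)$, in which $d\mu_\phi=dy$. Regard
$\xi=Du(x)$ as a vector field in $y$. Then $\p_{y_j}\xi_i=u_{ik}\phi^{kj}$, so
\begin{equation}\label{xi}
\dv_y\xi=\Delta_\phi u,\qquad
\p_{y_j}\xi_i\,\p_{y_i}\xi_j=|D^2u|_\phi^2,\qquad
\xi\cdot D_yu=|Du|_\phi^2 .
\end{equation}

Call $\phi\in C^\infty(\R^n)$ \emph{admissible} if $D^2\phi$ is positive definite
and is constant outside a compact set. Let $\mathcal H$ be the space of
$w\in W^{2,2}_{\rm loc}(\R^n)$ with $D^2w\in L^2(\R^n)$, modulo affine functions.
Set $\|w\|_\phi=I_\phi(w;\R^n)^{1/2}$.

\begin{lemma}\label{iso}
If $\phi$ is admissible, then $\Delta_\phi:\mathcal H\to L^2(\mu_\phi)$ is
bijective, and
\begin{equation}\label{MT}
\|\Delta_\phi w\|_{L^2(\mu_\phi)}=\|w\|_\phi .
\end{equation}
\end{lemma}

\begin{proof}
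For $w\in C_c^\infty$, two integrations by parts give
$\int(\dv_y\xi)^2dy=\int\p_{y_j}\xi_i\,\p_{y_i}\xi_j\,dy$. By \eqref{xi} this is
\eqref{MT}. The space $C_c^\infty$ is dense in $\mathcal H$: subtract from $w$ its
best affine approximation on a large annulus, cut off there using the Poincar\'e
inequality, and mollify. So \eqref{MT} holds on $\mathcal H$.

If $\phi$ is quadratic, surjectivity follows from the Fourier transform. In
general, join $\phi$ by a segment to the quadratic polynomial with the same
Hessian at infinity. Identity \eqref{MT} holds along the segment, so the method of
continuity applies.
\end{proof}

The important feature of \eqref{MT} is that its constant is $1$, however
degenerate $\phi$ may be.

\section{Construction of the examples}\label{con}

It suffices to treat $n=3,4$. Higher dimensions follow by adding
$\frac12\sum x_i^2$, summed over the new variables, to the potential and keeping
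the same solution. In this section $c,C$ and their indexed versions depend only on
$n$, unless stated otherwise.

Let $\mathcal S$ be the space of traceless symmetric matrices, with inner product
$P:Q=\operatorname{tr}(PQ)$. Let $P_{ij}$, $i\ne j$, be the unit multiple of
$D^2(x_ix_j)$. Fix a radial function
$0\le\zeta\in C_c^\infty(B_1\setminus\overline{B_{1/2}})$ with integral $1$.

\subsection{Blocks and their properties}

A \emph{block} is a triple $(\psi,A,h)$ with the following properties:
\begin{itemize}
\item $\psi$ is admissible and equals $|x|^2/2$ outside $B_{10}$;
\item $A$ is diagonal with entries in $(0,1]$, and $h>0$;
\item $D^2\psi=hA^{-2}$ in the ellipsoid $A(B_1)$.
\end{itemize}
For $Q\in\mathcal S$, Lemma \ref{iso} gives a solution $U_Q$ of $\Delta_\psi U_Q=0$
with $U_Q-\frac12Qx\cdot x\in\mathcal H$. It is smooth, and unique modulo affine
functions. The function $U_Q\circ A$ is harmonic in $B_1$. We define the
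\emph{transfer map} $T:\mathcal S\to\mathcal S$ of the block by
\[
TQ=\kappa(A,h)\,D^2(U_Q\circ A)(0).
\]

The first ingredient provides very degenerate blocks whose transfer maps do not
degenerate.

\begin{lemma}\label{blocks}
For each $0<\e\le1/4$ there are the following blocks, all with $h=\e$.
\begin{enumerate}
\item[(i)] For $i\ne j$, a \emph{flat block} $F_{ij}$. Its matrix has
$A_{ii}=A_{jj}=1$, and the other diagonal entries equal $\e$. Its direction is
$P=P_{ij}$.
\item[(ii)] A \emph{conical block}, with $A=\e I$. Its direction is $P=P_{12}$.
\end{enumerate}
Each satisfies $|P:TQ|\ge c_0|P:Q|$ for all $Q\in\mathcal S$, with $c_0>0$
independent of $\e$.
\end{lemma}

The second ingredient creates a component in any prescribed direction, and leaves
the Hessian of the potential at the center unchanged.

\begin{lemma}\label{mix}
For all $P,Q\in\mathcal S$ with $|P|=1$ there is a \emph{mixing block}
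$(\psi,\frac12I,\frac14)$ with $|P:TQ|\ge c_0|Q|$. Moreover,
$\frac12I\le D^2\psi\le2I$, and all derivatives of $D^2\psi$ are bounded
independently of $P$ and $Q$.
\end{lemma}

The last ingredient places a block inside a section on which the potential is
quadratic. A \emph{stage} is a quadruple $(\phi,u,A,h)$ such that $(\phi,u)$ is a
smooth pair on $\R^n$, $\phi$ is admissible, $A$ is positive diagonal, and
$D^2\phi=hA^{-2}$ in $E=A(B_1)$. To a stage we attach
\[
v=\kappa(A,h)\,u\circ A,\qquad Q=D^2v(0),\qquad
N=\|D^2v\|_{L^2(B_1)}=I_\phi(u;E)^{1/2}.
\]
Since $v$ is harmonic in $B_1$, we have $Q\in\mathcal S$ and $|Q|\le CN$.

\begin{lemma}\label{ins}
Let $(\phi,u,A,h)$ be a stage, and let $(\psi,A^\circ,h^\circ)$ be a block with
transfer map $T$. Let $R\ge100$ and $\theta=R^{-n/2}$. With $\omega=\psi-|x|^2/2$,
put
\[
\phi'(x)=\phi(x)+hR^{-2}\omega(RA^{-1}x),\qquad A'=R^{-1}AA^\circ,\qquad
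h'=R^{-2}hh^\circ .
\]
There is $u'$ such that $(\phi',u',A',h')$ is a stage, and
\begin{enumerate}
\item[(i)] $|Q'-\theta TQ|\le C_0\theta R^{-1/2}N$;
\item[(ii)] $N'\le C_0\theta(|Q|+R^{-1}N)$;
\item[(iii)] $I_{\phi'}(u';E)^{1/2}\le C_0N$ and
$I_\phi\big(u'-u;\R^n\setminus A(B_{20/R})\big)^{1/2}\le C_0\theta N$.
\end{enumerate}
The constant $C_0$ does not depend on the stage, the block or $R$.
\end{lemma}

Assuming these lemmas, we construct the examples.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\emph{Step 1: two moves.} By Lemma \ref{ins}(ii), every insertion satisfies
$N'\le C_1\theta N$. Put
\[
b_1=4C_0/c_0,\qquad b_2=\max\{b_1,\ 2C_1b_1/c_0,\ |B_1|^{1/2}\}.
\]
If $R$ is large, depending only on $n$, Lemmas \ref{blocks}--\ref{ins} give the
following two moves.

(M) Suppose $0<N\le b_2|Q|$, and let $P\in\mathcal S$ be any unit matrix.
Inserting the corresponding mixing block gives $|P:Q'|\ge\frac{c_0}2\theta|Q|$ and
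$N'\le2C_0\theta|Q|$. Hence $0<N'\le b_1|P:Q'|$.

(B) Suppose $0<N\le b_1|P:Q|$, where $P$ is the direction of a flat or conical
block. Inserting that block gives $|P:Q'|\ge\frac{c_0}2\theta|P:Q|$. Hence
$0<N'\le b_2|Q'|$.

We fix such an $R$, large enough also for Step 3 and for $C_1\theta\le\frac12$.
Since $|Q'|\le CN'$, both moves satisfy
\begin{equation}\label{ratio}
c_1N\le N'\le N/2,
\end{equation}
where $c_1>0$ is independent of $\e$.

\emph{Step 2: the chain.} Start from the stage $(|x|^2/2,\ x_1x_2,\ I,\ 1)$. We
repeat forever one of the three lists of blocks in the table below. Before each
block we make the move (M) in its direction, and then we insert the block by (B).
At the end of the list we make one more move (M), with $P$ the unit multiple of
$e_n\otimes e_n-I/n$.

This produces stages $(\phi_k,u_k,A_k,h_k)$, with data $v_k,Q_k,N_k$ and nested
ellipsoids $E_k$. If one period consists of $m$ moves, then $A_{mj}=\bar A^j$,
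$h_{mj}=\bar h^j$ and $\kappa(A_{mj},h_{mj})=\bar\kappa^j$, where
\[
\begin{array}{c|c|l|l|l|l}
\text{case}&n&\text{list}&\bar A&\bar h&\bar\kappa\\ \hline
\rm I&3&F_{12},F_{13},F_{23},\text{ conical}&c_2\e^2I&c_2^2\e^4&c_2^{-1/2}\e^{-1}\\
\rm II&4&F_{12},F_{34}&c_2\e I&c_2^2\e^2&1\\
\rm III&3&F_{12},F_{12},F_{12},\text{ conical}&c_2\diag(\e,\e,\e^4)&c_2^2\e^4&
c_2^{-1/2}\e^{-1}
\end{array}
\]
The constant $c_2$ collects the factors $R^{-1}$ and $\frac12$, and does not depend
on $\e$.

If $\psi$ is the potential inserted at step $k$, then
\[
D^2\phi_{k+1}(x)=h_kA_k^{-1}D^2\psi(RA_k^{-1}x)A_k^{-1}\quad\text{in }E_k .
\]
In cases I and II we have $\bar h\bar A^{-2}=I$, so \eqref{unif} holds for all $k$.
In case III we have $\det(\bar h\bar A^{-2})=1$, so \eqref{pinch} holds for all $k$.
These bounds depend on $\e$ but not on $k$.

\emph{Step 3: the limit.} Let $E_k'=A_k(B_{20/R})$, so that
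$E_{k+1}\subset E_k'\subset E_k$. These sets shrink to the origin, and
$\phi_l=\phi_k$ outside $E_k'$ for $l\ge k$. By convexity, $\phi_k$ converges
locally uniformly to some $\phi$. By Lemma \ref{ins}(iii) and \eqref{ratio},
\begin{equation}\label{cauchy}
I_\phi(u_l-u_k;\R^n\setminus E_k')^{1/2}\le2C_0\theta N_k\qquad(l\ge k).
\end{equation}
Apply \eqref{cauchy} with $k=i+1$, and the first bound in Lemma \ref{ins}(iii), on
each shell $E_i\setminus E_{i+1}$. Summing over the shells gives
\begin{equation}\label{upper}
I_{\phi_l}(u_l;E_k)^{1/2}\le CN_k\qquad(l\ge k).
\end{equation}

Normalize $u_k$ to be orthogonal to the affine functions in $L^2(B_2\setminus B_1)$.
By \eqref{cauchy} and interior estimates, $u_k$ converges to some $u$ in
$C^\infty_{\rm loc}(\R^n\setminus\{0\})$. The maximum principle bounds $u_k$ in
$B_2$, and Theorem \ref{CG} with Lemma \ref{sec} makes the sequence equicontinuous
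near the origin. So the convergence is locally uniform in $\R^n$. In cases I and
II, \eqref{upper} also gives $u\in W^{2,2}_{\rm loc}$.

Let $k=mj$ with $j\ge1$, and put $V=\bar\kappa^j\,u\circ\bar A^j$. The last move of
each period ensures $|(Q_k)_{nn}|\ge cN_k$, with $c$ independent of $R$. The mean
value property gives $\int\zeta\,(v_k)_{nn}=(Q_k)_{nn}$. By \eqref{scale} and
\eqref{cauchy},
\[
\|D^2(V-v_k)\|_{L^2(B_1\setminus B_{1/2})}\le2C_0\theta N_k .
\]
For $R$ large, we conclude that
\begin{equation}\label{lower}
\Big|\int\zeta\,V_{nn}\,dz\Big|\ge cN_k\ge c\,c_1^{mj}.
\end{equation}

\emph{Step 4: conclusion.} Suppose $u\in C^\gamma(B_r)$, and take $j$ so large that
$E_{mj}\subset B_r$. Then
\[
\Big|\int\zeta V_{nn}\Big|
=\Big|\int\zeta_{nn}\,\big(V(z)-V(z_1,\dots,z_{n-1},0)\big)\,dz\Big|
\le C\big(\bar\kappa\,\bar A_{nn}^{\gamma}\big)^j[u]_{C^\gamma(B_r)} .
\]
Up to a factor independent of $\e$, the number $\bar\kappa\bar A_{nn}^\gamma$ is
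$\e^{2\gamma-1}$, $\e^{\gamma}$ and $\e^{4\gamma-1}$ in cases I, II and III. In the
stated ranges of $\gamma$, we can fix $\e$ so that this number is less than $c_1^m$.
This contradicts \eqref{lower} as $j\to\infty$.

Finally, suppose $u\in W^{1,q}(B_r)$ in case III. By H\"older's inequality,
\[
\Big|\int\zeta V_{33}\Big|=\Big|\int\zeta_3V_3\Big|
\le C\big(\bar\kappa\,\bar A_{33}(\det\bar A)^{-1/q}\big)^j\|Du\|_{L^q(B_r)} .
\]
The number in parentheses is a fixed multiple of $\e^{3-6/q}$. For $q>2$ and small
$\e$, this again contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Liou}]
Take case I and write $\varrho=c_2\e^2$. Fix $\e$ so small that
$c_1^{-2m}\le\varrho^{-1/2}$. Let
\[
\hat\phi_j(z)=\varrho^{-2j}\phi_{mj}(\varrho^jz),\qquad \hat u_j=v_{mj}/N_{mj},
\]
and subtract from each function its tangent plane at the origin. Constants may now
depend on $\e$. The blocks used form a bounded family in $C^\infty$. Hence
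$\hat\phi_j$ satisfies \eqref{unif} and
$|D^{l+2}\hat\phi_j(z)|\le C_l(1+|z|)^{-l}$, uniformly in $j$. By \eqref{scale},
\eqref{upper} and \eqref{ratio},
\[
\int_{B_{\varrho^{-i}}}|D^2\hat u_j|^2\,dz\le Cc_1^{-2mi}\le C\varrho^{-i/2}
\qquad(0\le i\le j).
\]
Also $|D^2\hat u_j(0)|\ge1/b_1$. By interior estimates, a subsequence converges
smoothly to an entire pair $(\hat\phi,\hat u)$. The limit satisfies
$D^2\hat u(0)\ne0$ and $\int_{B_r}|D^2\hat u|^2\le Cr^{1/2}$ for $r\ge1$.

For $|z|\ge1$, apply the Poincar\'e inequality and the Schauder estimates in the
ball with center $z$ and radius $|z|/2$. They give $|D^2\hat u(z)|\le C|z|^{-5/4}$.
Integration along rays shows that $D\hat u$ is bounded.
\end{proof}

\subsection{Proofs of the properties of blocks}

\begin{proof}[Proof of Lemma \ref{blocks}]
(i) We may take $(i,j)=(1,2)$. Write $x=(x',x'')\in\R^2\times\R^{n-2}$. Choose a
smooth function $p$ on $[0,\infty)$ with $p'>0$, $p<2$, and $p(r)=r/\e$ on $[0,\e]$.
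Put
\[
\psi_0=\frac\e2|x'|^2+\int_0^{|x''|}p(r)\,dr,\qquad \psi_1=\frac12|x|^2-1 .
\]
Then $\psi_0-\psi_1\ge\frac12$ in $B_1$, and $\psi_1-\psi_0\ge\frac12$ outside
$B_{10}$. Let $M$ be a smooth convex function with $M(t)=|t|$ for $|t|\ge\frac12$,
and define
\[
\psi=1+\tfrac12\big(\psi_0+\psi_1+M(\psi_0-\psi_1)\big).
\]
The matrix $D^2\psi$ dominates a convex combination of $D^2\psi_0$ and $D^2\psi_1$,
so it is positive definite. Thus $(\psi,A,\e)$ is a block for
$A=\diag(1,1,\e,\dots,\e)$, and $\kappa(A,\e)=1$.

The map $T$ commutes with the reflections in $x_1$ and in $x_2$. The only matrices
in $\mathcal S$ that are odd under both are the multiples of $P_{12}$. Hence
$P_{12}:TQ=\tau\,P_{12}:Q$ for some number $\tau$.

To estimate $\tau$, let $U$ be the solution with $U-x_1x_2\in\mathcal H$ that is odd
in $x_1$ and in $x_2$. Outside $B_{10}$, the function $U-x_1x_2$ is harmonic. Its
expansion in spherical harmonics contains only degrees at least $2$, and its Hessian
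is square integrable. Therefore it tends to $0$ at infinity.

Let $\mathcal W=\{x_1>0,\ x_2>0\}$. Since $U=0$ on $\p\mathcal W$, the maximum
principle gives $U\ge0$ in $\mathcal W$. A second application gives
\[
U\ge x_1x_2\big(1-(10/|x|)^{n+2}\big)\quad\text{in }\mathcal W\setminus B_{10}.
\]
In particular, $U\ge\frac12x_1x_2$ on $\mathcal W\cap\p B_{20}$.

We carry this bound inside with the barrier
$b=x_1x_2|x'|^2=\frac12r^4\sin2\vartheta$, where $(r,\vartheta)$ are polar
coordinates for $x'$. Since $\psi$ does not depend on $\vartheta$, the unit angular
vector is an eigenvector of $D^2\psi$. Denote by $\psi^{rr}$ and
$\psi^{\vartheta\vartheta}$ the diagonal entries of $(D^2\psi)^{-1}$ in the
orthonormal polar frame. As $b$ does not depend on $x''$,
\[
\Delta_\psi b=\psi^{rr}b_{rr}
+\psi^{\vartheta\vartheta}\Big(\frac{b_r}r+\frac{b_{\vartheta\vartheta}}{r^2}\Big)
=6\psi^{rr}r^2\sin2\vartheta\ge0\quad\text{in }\mathcal W .
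\]
Thus $U\ge b/800$ in $\mathcal W\cap B_{20}$, for every $\e$. The function
$V=U\circ A$ is harmonic in $B_1$, and $b\circ A=b$. Using the oddness of $V$, we get
\[
\tau=V_{12}(0)=c\int_{\p B_1}V\,x_1x_2
\ge\frac c{800}\int_{\p B_1}x_1^2x_2^2|x'|^2 ,
\]
which is a positive dimensional constant.

(ii) Now choose a smooth $p$ with $p'>0$, $p(r)=r/\e$ on $[0,\e]$, and $p(r)=r$ for
$r\ge3$. Let $\psi$ be radial with radial derivative $p$, and equal to $|x|^2/2$
outside $B_3$. Then $(\psi,\e I,\e)$ is a block, with $\kappa=1/\e$.

With $r=|x|$, the function $f(r)\,Qx\cdot x/(2r^2)$ is a solution when
\[
f''=\frac{p'}p\Big(\frac{2nf}r-(n-1)f'\Big).
\]
Take the solution with $f=ar^2$ on $[0,\e]$, where $a>0$. The quotient $z=rf'/f$
equals $2$ on $(0,\e]$ and satisfies
\[
z'=\frac{z-z^2}r+\frac{p'}p\big(2n-(n-1)z\big).
\]
The right side is positive at $z=1$ and negative at $z=3$. Hence $1\le z\le3$ and
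$f>0$ for all $r>0$. It follows that
\[
\big(\log(f/r)\big)'=\frac{z-1}r\le\frac{z^2-z}r\le-z'+(n+1)\frac{p'}p .
\]
Since $p(\e)=1$ and $p(3)=3$, integration over $[\e,3]$ gives $f(3)\le Ca\e$.

For $r\ge3$ we have $f=a_1r^2+a_2r^{-n}$, and so $(n+2)a_1r^2=(n+z)f$. Thus
$0<a_1\le Ca\e$. If we normalize $a_1=1$, our solution is $U_Q$. Then $TQ=a\e Q$
with $a\e\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
We may assume $|Q|=1$. Let $\Gamma$ be the fundamental solution,
$\Delta\Gamma=\delta_0$, and let $G=P_{ij}Q_{kl}\Gamma_{ijkl}$. In this proof
$P_{ij}$ denotes an entry of $P$.

We claim that $G$ does not vanish identically in $\R^n\setminus\{0\}$. Otherwise it
is a distribution supported at the origin, and its Fourier transform, a multiple of
$(P\xi\cdot\xi)(Q\xi\cdot\xi)/|\xi|^2$, is a polynomial. The irreducible polynomial
$|\xi|^2$ would then divide one of the two quadratic forms. This is impossible,
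because $P$ and $Q$ are nonzero and traceless. By analyticity, $\int\zeta G^2>0$. By
compactness, $\int\zeta G^2\ge c$ for all unit $P$ and $Q$.

Let $\omega=\zeta G$ and $\psi=|x|^2/2+s\omega$, with $|s|$ small. For
$w=U_Q-\frac12Qx\cdot x$ we have
\[
\Delta_\psi w=-\psi^{ij}Q_{ij}=s\,Q:D^2\omega+O(s^2),
\]
and the right side vanishes outside the support of $\zeta$. Lemma \ref{iso} gives
$\|D^2w\|_{L^2}\le C|s|$. Hence $\Delta w=s\,Q:D^2\omega+g$, where $g$ vanishes
outside the support of $\zeta$ and $\|g\|_{L^2}\le Cs^2$. Modulo affine functions,
$w=\Gamma*\Delta w$. Integrating by parts,
\[
P:D^2U_Q(0)=P:Q+s\int\zeta G^2+O(s^2).
\]
Take $|s|$ to be a small dimensional constant, with $s\,(P:Q)\ge0$. Then
$|P:D^2U_Q(0)|\ge c$. Since $TQ=2^{-n/2}D^2U_Q(0)$, the lemma follows after
decreasing $c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ins}]
Rescale as in \eqref{scale}, with the matrix $A/R$ and the height $h/R^2$, and mark
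the rescaled functions by a tilde. Then $\tilde\phi'=\tilde\phi+\omega$. In $B_R$ we
have $D^2\tilde\phi=I$ and $D^2\tilde\phi'=D^2\psi$. So $\phi'$ is admissible and has
the required Hessian in $A'(B_1)$.

The function $\tilde u(z)=R^{2-n/2}v(z/R)$ is harmonic in $B_R$. We may assume that
it vanishes to first order at the origin. Let $q=\frac12\theta Qz\cdot z$. Interior
estimates for $v$ give
\begin{equation}\label{taylor}
\|\tilde u-q\|_{C^2(B_{20})}\le C\theta R^{-1}N .
\end{equation}

Fix $\eta\in C_c^\infty(B_{20})$ with $\eta=1$ in $B_{11}$. The functions
$f=\Delta(\eta\tilde u)$ and $f_0=\Delta(\eta q)$ are supported in
$B_{20}\setminus B_{11}$, where both potentials have Hessian $I$. Use Lemma \ref{iso}
to solve $\Delta_{\tilde\phi'}W=f$ and $\Delta_\psi W_0=f_0$ in $\mathcal H$. Then
\[
\tilde u':=(1-\eta)\tilde u+W
\]
solves $\Delta_{\tilde\phi'}\tilde u'=0$, and is therefore smooth. This defines $u'$.
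In the same way, $U_{\theta Q}=(1-\eta)q+W_0$. By \eqref{MT} and \eqref{taylor},
\[
\|W\|_{\tilde\phi'}=\|f\|_{L^2}\le C\theta(|Q|+R^{-1}N),\qquad
\|W_0\|_\psi\le C\theta N .
\]
We have $\tilde u'=W$ in $B_{11}$, and $\tilde u'-\tilde u=W$ outside $B_{20}$. In
view of \eqref{scale}, this proves (ii) and (iii).

For (i), note that the entries of $D^2W_0$ are harmonic and square integrable outside
$B_{20}$. In their expansions in spherical harmonics, the squared $L^2$ norm of each
term over $\{|z|>r\}$ is a multiple of a negative integer power of $r$. Therefore
\[
\|D^2W_0\|_{L^2(\R^n\setminus B_{R/2})}\le CR^{-1/2}\theta N .
\]
Choose the representative of $W_0$ that is orthogonal to the affine functions on
$B_R\setminus B_{R/2}$. Let $\chi\in C_c^\infty(B_R)$ be a standard cutoff with
$\chi=1$ in $B_{R/2}$. Then $\Delta_{\tilde\phi'}(\chi W_0)=f_0+g$, where $g$ is
supported in that annulus. The Poincar\'e inequality gives
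$\|g\|_{L^2}\le CR^{-1/2}\theta N$. By \eqref{MT} and \eqref{taylor},
\[
\|W-\chi W_0\|_{\tilde\phi'}\le\|f-f_0\|_{L^2}+\|g\|_{L^2}\le CR^{-1/2}\theta N .
\]
On $A^\circ(B_1)$, the function $W-\chi W_0$ equals $\tilde u'-U_{\theta Q}$ modulo
affine functions. Also $v'=\kappa(A^\circ,h^\circ)\,\tilde u'\circ A^\circ$. So by
\eqref{scale}, the harmonic function
$v'-\kappa(A^\circ,h^\circ)\,U_{\theta Q}\circ A^\circ$ has Hessian bounded by
$CR^{-1/2}\theta N$ in $L^2(B_1)$. The mean value property gives (i).
\end{proof}

\section{Proof of the interior estimates}\label{est}

In this section $(\phi,u)$ is as in Theorem \ref{T3}, and constants depend only on
$n,\lambda,\Lambda,K,\alpha$. We write $\sigma=1/(1+\alpha)<1$ and
$\|u\|=\|u\|_{L^\infty(B_1)}$.

\subsection{Two weighted inequalities}

Derivatives of a Euclidean cutoff function are not bounded in the metric $D^2\phi$.
We use instead a cutoff adapted to the sections of the Legendre transform. For
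$a\in B_1$ and $t>0$, put
\[
\rho_a(x)=\big(t-\delta_\phi(x,a)\big)_+,\qquad X_a(x)=(x-a)\cdot Du(x).
\]

\begin{lemma}\label{wt}
Suppose that $\{x\in\overline{B_1}:\delta_\phi(x,a)\le2t\}\subset B_1$. Let $c_a$ be
the mean of $u$ with respect to $\rho_a^2\,d\mu_\phi$. Then
\begin{equation}\label{two}
6\int\rho_a\,(X_a-u+c_a)^2\,d\mu_\phi\le\int\rho_a^3\,|D^2u|_\phi^2\,d\mu_\phi
\le6\int\rho_aX_a^2\,d\mu_\phi .
\end{equation}
\end{lemma}

The right inequality is of Caccioppoli type. The left one serves as a Poincar\'e
inequality for $Du$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: proof of \eqref{W12}.} Let $\frac12\le s_1<s_2\le\frac34$ and
$d=s_2-s_1$. By \eqref{mod}, if $t\le cd^K$, then $\delta_\phi(x,a)\le2t$ implies
$|x-a|<d/2$. So Lemma \ref{wt} applies to every $a\in B':=B_{s_1+d/2}$, and $\rho_a$
is supported in $B_{s_2}$.

We integrate \eqref{two} over $a\in B'$. For fixed $x$, the function
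$a\mapsto\rho_a(x)$ vanishes outside $S_\phi(x,t)$ and is at least $t/2$ on
$S_\phi(x,t/2)$. By Lemma \ref{sec}, for $l=1,3$,
\[
\int_{B'}\rho_a(x)^l\,da\le Ct^{l+n/2}\quad(x\in B_{s_2}),\qquad
\int_{B'}\rho_a(x)^l\,da\ge ct^{l+n/2}\quad(x\in B_{s_1}).
\]
For $x\in B_{s_1}$, the convex set $S_\phi(x,t/2)$ contains the ball with center $x$
and radius $ct^\sigma$. By John's lemma, the mean of $((x-a)\cdot e)^2$ over this set
is at least $ct^{2\sigma}$ for each unit vector $e$. Therefore
\[
\int_{B'}\rho_a(x)X_a(x)^2\,da\ge ct^{1+n/2+2\sigma}|Du(x)|^2 .
\]
Using $|X_a|\le|Du|$ on the support of $\rho_a$, and $|u-c_a|\le2\|u\|$, we obtain
from the two sides of \eqref{two}
\begin{align}
I_\phi(u;B_{s_1})&\le Ct^{-2}\int_{B_{s_2}}|Du|^2\,dx,\label{A}\\
\int_{B_{s_1}}|Du|^2\,dx&\le Ct^{2-2\sigma}I_\phi(u;B_{s_2})
+Ct^{-2\sigma}\|u\|^2 .\label{B}
\end{align}

Let $s$ be the midpoint of $[s_1,s_2]$. Use \eqref{A} between $s$ and $s_2$, with
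$t_1=c(d/2)^K$. Use \eqref{B} between $s_1$ and $s$, with $t_2\le t_1$ defined by
$t_2^{2-2\sigma}=c't_1^2$. For $c'$ small, this gives
\[
\int_{B_{s_1}}|Du|^2\,dx\le\frac12\int_{B_{s_2}}|Du|^2\,dx+Cd^{-C}\|u\|^2 .
\]
Lemma \ref{iter} now bounds $\int_{B_{5/8}}|Du|^2$. Together with \eqref{A}, this
proves \eqref{W12}.

\emph{Step 2: approximation by affine functions.} We claim that, for a structural
constant $r_0>0$, there is an affine function $\ell$ with
\begin{equation}\label{aff}
\sup_{B_{r_0/2}}|u-\ell|\le C\,I_\phi(u;B_1)^{1/2}.
\end{equation}
By \eqref{mod}, we can fix $t$ and $r_0$ so that, for $|a|\le r_0$, Lemma \ref{wt}
applies and $\rho_a\ge t/2$ in $B_{r_0}$. Then
\[
\int_{B_{r_0}}(X_a-u+c_a)^2\,dx\le C\,I_\phi(u;B_1).
\]
Take $a=0$ and $a=r_0e_i$, and note that $X_0-X_{r_0e_i}=r_0u_i$. It follows that
each $u_i$ is within $CI_\phi(u;B_1)^{1/2}$ of a constant in $L^2(B_{r_0})$. By the
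Euclidean Poincar\'e inequality, there is an affine $\ell$ such that $w=u-\ell$
satisfies $\|w\|_{L^2(B_{r_0})}\le CI_\phi(u;B_1)^{1/2}$.

The function $w$ is again a solution, so Theorem \ref{CG} turns this integral bound
into a pointwise one. Let $r_0/2\le s_1<s_2\le r_0$, $x\in B_{s_1}$ and
$\tau=c(s_2-s_1)^K$, so that $S_\phi(x,\tau)\subset B_{s_2}$. For $c'$ small,
\[
|w(x)|\le\osc_{S_\phi(x,c'\tau)}w+|S_\phi(x,c'\tau)|^{-1/2}\|w\|_{L^2(B_{r_0})}
\le\frac12\sup_{B_{s_2}}|w|+C\tau^{-n/4}\|w\|_{L^2(B_{r_0})}.
\]
Lemma \ref{iter} gives \eqref{aff}.

\emph{Step 3: proof of \eqref{Hol}.} Let $x_0\in B_{1/4}$, and let $t\le c$ be so
small that $S_\phi(x_0,t)\subset B_{1/2}$. Normalize this section by the map $A$ of
Lemma \ref{sec}. Then $\kappa(A,t)$ is comparable to $t^{n/4-1}$. Apply \eqref{aff} to
the rescaled pair, and use \eqref{scale} and \eqref{W12}. By \eqref{mod} for the
rescaled potential, $x_0+A(B_{r_0/2})$ contains $S_\phi(x_0,ct)$. So for some affine
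function $\ell$,
\[
\sup_{S_\phi(x_0,ct)}|u-\ell|\le Ct^{1-n/4}\|u\| .
\]

Now let $n=3$ and $\gamma=(1+\alpha)/4$. The last section contains the ball with
center $x_0$ and radius $c't^\sigma$. Hence, for each $r\le c$, there is an affine
$\ell_r$ with
\[
|u(x)-\ell_r(x)|\le Cr^\gamma\|u\|\qquad\text{for }|x-x_0|\le r .
\]
Since $\gamma<1$, comparing the functions $\ell_r$ at dyadic radii gives
$|D\ell_r|\le Cr^{\gamma-1}\|u\|$. Thus $|u(x)-u(x_0)|\le C|x-x_0|^\gamma\|u\|$, which
proves \eqref{Hol}.
\end{proof}

\subsection{Proof of the weighted inequalities}

\begin{proof}[Proof of Lemma \ref{wt}]
Write $\rho=\rho_a$, $X=X_a$ and $w=u-c_a$. All integrals are taken with respect to
$dy=d\mu_\phi$. As a function of $y$, $\delta_\phi(x,a)$ has gradient $x-a$ and
Hessian $(\phi^{ij})$. The field $\xi=Du$ is divergence free by \eqref{xi}, so
$|D^2u|_\phi^2=\p_{y_i}\p_{y_j}(\xi_i\xi_j)$. Multiply this by the compactly supported
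$C^2$ function $\rho^3$ and integrate by parts twice:
\begin{equation}\label{id1}
\int\rho^3|D^2u|_\phi^2=6\int\rho X^2-3\int\rho^2|Du|_\phi^2 .
\end{equation}
This gives the right inequality in \eqref{two}. Integrating $\dv_y(\rho^2w\xi)$, we
also find
\begin{equation}\label{id2}
\int\rho\,wX=\frac12\int\rho^2|Du|_\phi^2 .
\end{equation}
We claim that
\begin{equation}\label{BL}
\int\rho\,w^2\le\frac12\int\rho^2|Du|_\phi^2 .
\end{equation}
Granting this, \eqref{id1}--\eqref{BL} give the left inequality in \eqref{two}:
\[
\int\rho(X-w)^2\le\int\rho X^2-\frac12\int\rho^2|Du|_\phi^2
=\frac16\int\rho^3|D^2u|_\phi^2 .
\]

To prove \eqref{BL}, define
\[
V(s,y)=\max_{x\in\overline{B_1}}\big[(x-a)\cdot y-\phi(x)+\phi(a)-sw(x)\big].
\]
This function is convex in $(s,y)$, and $V(0,D\phi(x))=\delta_\phi(x,a)$. By
hypothesis and convexity, $\{V(0,\cdot)\le2t\}$ is a compact subset of $D\phi(B_1)$.
For small $|s|$, this set contains $\{V(s,\cdot)\le t\}$. By the implicit function
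theorem, $V$ is smooth near it, and at $s=0$,
\[
\p_sV=-w,\qquad \p_s^2V=|Du|_\phi^2 .
\]

Let $J(s)=\int(t-V(s,y))_+^3\,dy$. Then $J(s)/6$ is the volume of the slice at $s$ of
the convex set
\[
\big\{(s,y,z)\in\R\times\R^n\times[0,\infty)^3:\ z_1+z_2+z_3\le t-V(s,y)\big\}.
\]
By the Brunn-Minkowski inequality, $J^{1/(n+3)}$ is concave near $0$. The choice of
$c_a$ gives $J'(0)=3\int\rho^2w=0$. Hence
\[
0\ge J''(0)=6\int\rho\,w^2-3\int\rho^2|Du|_\phi^2 ,
\]
which is \eqref{BL}.
\end{proof}

\end{document}
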